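\documentclass{amsart}

\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gap}{gap}

\title{Twisting Thurston maps into rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37F20; Secondary: 57M12, 30F60, 14H10}

\keywords{Thurston map, Hurwitz class, moduli space correspondence,
NET map}


\begin{document}

\begin{abstract} We ask which Hurwitz classes of Thurston maps contain a
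rational map. Every Thurston map with at most six postcritical points
becomes equivalent to a rational map after a twist which may permute
those points. For four points we determine when a pure twist suffices.
The exceptions come from torsion points on the Legendre family of
elliptic curves, and among NET maps we list them all. For any number of
points, we express the number of rational maps in a pure Hurwitz class
through the action on weighted multicurves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

There is a quadratic branched covering of the sphere whose critical
points lie in two different cycles of period 2. A quadratic rational map
has at most one such cycle. So this covering is not equivalent to a
rational map, and composing it with a homeomorphism which fixes the four
points cannot help. The same happens for a cubic covering with four
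fixed critical points. Floyd, Kelsey, Koch, Lodge, Parry, Pilgrim and
Saenz \cite{origami} call such families \emph{completely obstructed}, and
they found examples in their census of nearly Euclidean Thurston (NET)
maps. Thurston's theorem \cite{DH} tests one map at a time. Our
question is when some member of the whole family passes the test.

\subsection*{Thurston maps and their twists} A \emph{Thurston map marked
by $P$} is an orientation-preserving branched covering $f\colon S^2\to
S^2$ of degree at least two, together with a finite set $P$ which
contains the critical values and satisfies $f(P)\subset P$. The main
case is that of the postcritical set. We put $n=\#P$ and assume $n\ge
4$. We say that $f$ is \emph{realized} if it is conjugate, up to isotopy
relative to $P$, to a rational map.

A \emph{twist} of $f$ is a map $h_0\circ f\circ h_1$, again marked by
$P$, where $h_0$ and $h_1$ are orientation-preserving homeomorphisms of
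$(S^2,P)$. It is \emph{pure} if both fix $P$ pointwise. The twists form
the \emph{impure Hurwitz class} of $f$, and the pure twists form its
\emph{pure Hurwitz class}. A class is \emph{completely obstructed} if it
has no realized member. (If $P$ contains regular values, an impure
twist may have a postcritical set smaller than $P$. We always retain the
whole marking.)

\begin{theorem}\label{thm:six} Every Thurston map with at most six marked
points has a twist which is realized by a rational map.
\end{theorem}

There is no condition on the degree, the branching or the orbifold. We
do not know whether the theorem holds for $n\ge 7$.

\subsection*{The correspondence on moduli space} Let $\cM$ be the space
of injections $P\to\IP^1$ modulo M\"obius transformations. By Koch
\cite{K}, the pullback map $\sigma_f$ on Teichm\"uller space covers a
correspondence $X,Y\colon\cW\to\cM$. Here $\cW$ is the quotient of
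Teichm\"uller space by the group $G_f$ of pure mapping classes which have
pure lifts under $f$, and $Y$ is a finite covering. Points with $X=Y$
are called \emph{fixed points}. They correspond to the conjugacy classes
of rational maps in the pure Hurwitz class, with the points of $P$
labelled. We write $N(f)$ for their number.

\subsection*{Four marked points} When $n=4$ we have
$\cM=\IP^1-\{0,1,\infty\}$. By a \emph{curve} we mean the homotopy class
of an essential, nonperipheral simple closed curve in $S^2-P$. The
\emph{multiplier} $\delta(\gamma)$ is the sum of
$1/\deg(f\colon\tilde\gamma\to\gamma)$ over the essential, nonperipheral
preimages $\tilde\gamma$ of $\gamma$. The $G_f$-orbits of curves are the
cusps of $\cW$. For a function $g$ on these orbits, let $\langle
g\rangle$ be its mean, each cusp being weighted by the local degree of
$Y$.

Identify $(S^2,P)$ with a square pillowcase and its corners. A
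\emph{pushed Latt\`es map} is a composition $L\circ h$. Here $L$ is
induced by $z\mapsto kz$ for an integer $k\ge2$, and $h$ is an
orientation-preserving homeomorphism which fixes three corners and sends
the fourth to a point of $L^{-1}(P)-P$.

\begin{theorem}\label{thm:four} For a Thurston map $f$ with four marked
points the following are equivalent.
\begin{enumerate}
\item The pure Hurwitz class of $f$ is completely obstructed.
\item The function $X$ is the $u$-coordinate of a torsion point of order
greater than 2 on the Legendre curve $v^2=u(u-1)(u-Y)$.
\item We have $\sigma_f=\sigma_g$ for some pushed Latt\`es map $g$.
\item Every essential, nonperipheral preimage of a curve $\gamma$
partitions $P$ as $\gamma$ does, every multiplier is at most 1, and
$\langle\delta\rangle=1/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:four} A Thurston map $f$ with four marked
points has a realized pure twist if some curve has multiplier greater
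than 1. The second iterate $f\circ f$ always has a realized pure twist.
\end{corollary}

Thus an obstruction with multiplier greater than 1 guarantees a rational
map elsewhere in the same pure class.

\subsection*{NET maps} A NET map has four postcritical points and only
simple critical points. Its impure Hurwitz class is described as follows
\cite[\S 4]{origami}. Let $a$ and $b$ be its elementary divisors, with
$b\mid a$, so that its degree is $ab$. Put $\Lambda_1=\Z^2$ and
$\Lambda_2=\frac1a\Z\times\frac1b\Z$. Up to homeomorphisms, the map is
the natural projection from $(\R^2/2\Lambda_1)/\pm$ to
$(\R^2/2\Lambda_2)/\pm$. In the target, $P$ is the image of $\Lambda_2$.
In the source, $P$ is given by four pairs $\pm u$ in
$\Lambda_2/2\Lambda_1$, which form the \emph{Hurwitz structure set}. Two
such sets are equivalent if they differ by an orientation-preserving
affine map preserving both lattices. We call the elements of $\Z^2/2\Z^2$
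\emph{corners}.

\begin{theorem}\label{thm:net} The impure Hurwitz class of a NET map
contains a completely obstructed pure class if and only if its Hurwitz
structure set is equivalent to one of the following (signs omitted).
\begin{enumerate}
\item $a=b$, and the set consists of three corners and one other point.
\item $a=b$, and the set is $\{u+T: T\text{ a corner}\}$, where $2u$ is
not a corner.
\item $a=2b$, and the set is
$\{(0,0),(0,1),(\frac12,0),(\frac12,1)\}$.
\item $a=3b$, and the set is $\{(1,0),(0,1),(1,1),(\frac23,0)\}$.
\item $a=3b$, and the set is
$\{(\frac13,0),(\frac23,0),(\frac13,1),(\frac23,1)\}$.
\end{enumerate}
\end{theorem}

The two examples of the first paragraph are cases 3 and 5 with $b=1$.

\subsection*{Any number of marked points} Label the points of $P$ by
$\infty,0,1,\dots,n-2$. For a weighted multicurve
$\ell=\sum\ell_\gamma\gamma$, let $f^*\ell$ be its image under Thurston's
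linear transformation, which replaces $\gamma$ by the sum of the classes
$\tilde\gamma/\deg(\tilde\gamma\to\gamma)$. Let $\nu_{ij}(\ell)$ be the
total weight of the curves separating $\{i,j\}$ from $\infty$, minus the
same quantity for $\{0,1\}$. Define piecewise linear functions
\[
\varphi_j(\ell)=-\max_{0\le i<j}\ \min\bigl(\nu_{ij}(\ell),
\nu_{ij}(f^*\ell)\bigr),\qquad 2\le j\le n-2.
\]
A small loop about a boundary divisor $E$ of a smooth compactification
of $\cW$ is a multitwist. So it determines a weighted multicurve $\ell_E$
up to the action of $G_f$. Put $D_j=\sum_E\varphi_j(\ell_E)E$.

\begin{theorem}\label{thm:count} Suppose that the pure Hurwitz class of
$f$ contains no flexible Latt\`es map. Then on every fine
compactification of $\cW$ (see \S\ref{sec:count}) we have
\[ N(f)=D_2\cdot D_3\cdots D_{n-2}. \]
\end{theorem}

The right side can be computed from finitely many Thurston matrices. So
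for every $n$ this gives a combinatorial test for complete obstruction.

\subsection*{Earlier work} Bartholdi and Nekrashevych \cite{BN}
classified the pure twists of the rabbit and of $z^2+i$, and Kelsey and
Lodge \cite{KL} treated quadratic maps with four postcritical points.
There are also results for polynomial portraits \cite{portraits}, for
critically fixed maps \cite{HP}, and for a family of four-point maps with
at most three singular values \cite{Pr}. Parry and Pilgrim \cite{PP}
study contracting Hurwitz bisets and give examples with various numbers
of realized and obstructed classes. Ramadas \cite{R} identified the
tropicalization of the correspondence with Thurston's linear
transformations. Theorem~\ref{thm:count} shows that this tropical object
counts rational maps. Our $\varphi_j$ play the role of the functions
which cut out the diagonal of a matroid fan in \cite{FR}.

\subsection*{Summary} The remaining sections are organized as follows.

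\subsubsection*{Hurwitz spaces (\S\ref{sec:hurwitz})} We state the
standard facts about $\cW$ that we use.

\subsubsection*{Fixed points at infinity (\S\ref{sec:infinity})} We prove
that the equation $X=Y$ cannot hold asymptotically at the boundary of
$\cW$, except for flexible Latt\`es maps. This is the main analytic step,
and it holds for all $n$.

\subsubsection*{Counting rational maps (\S\ref{sec:count})} We prove
Theorem~\ref{thm:count}. For $n=4$ it extends a class number relation of
Kronecker.

\subsubsection*{Five and six marked points (\S\ref{sec:six})} We finish
the proof of Theorem~\ref{thm:six} by contracting the space of unlabelled
configurations algebraically to a point.

\subsubsection*{Four marked points (\S\ref{sec:four})} We prove
Theorem~\ref{thm:four} and Corollary~\ref{cor:four}.

\subsubsection*{Completely obstructed NET maps (\S\ref{sec:net})} We prove
Theorem~\ref{thm:net}.

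\section{Hurwitz spaces}\label{sec:hurwitz}

\subsection*{Fixed points} The space $\cW$ is a smooth connected variety
of dimension $n-3$, and $X$ and $Y$ are regular maps \cite{K,kps}. A point
of $\cW$ is a rational map of the topological type of $f$, with $P$ marked
in the source and in the target, up to M\"obius changes of both
coordinates. The map $X$ records the source and $Y$ records the target.
Replacing $f$ by $f\circ h$ leaves $\cW$ and $Y$ unchanged and relabels
$X$ by the permutation $h|P$.

At a fixed point which is not a flexible Latt\`es map, 1 is not an
eigenvalue of the derivative of $\sigma_f$. See \cite{DH}, and \cite{BCT}
for marked maps. So if the pure class contains no flexible Latt\`es map,
every solution of $X=Y$ is isolated and has multiplicity one.

\subsection*{Degenerations} An \emph{arc} in a variety is a holomorphic
map from a punctured disk $0<|t|<\epsilon$ which is meromorphic at 0. We
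freely replace $t$ by a power of $t$. By the theory of admissible covers
\cite{HM} (see \cite{R} for the present setting), an arc $w$ in $\cW$ has
a limit
\[ F\colon C'\to C. \]
Here $C$ is the stable limit of $Y(w(t))$, a tree of spheres, and $C'$ is
the stable limit of the source marked by the full preimage of $P$. The
nodes of $C'$ are exactly the preimages of the nodes of $C$. At a node $e$
of $C'$ the map $F$ has the same local degree $d_e$ on both branches. On
each component, $F$ is branched only over \emph{special points}, that is,
nodes and marked points.

Choose coordinates at the branches of the nodes of $C$, and lift them so
that $F$ is $z\mapsto z^{d_e}$ at both branches of $e$. The covers near
$F$ are parametrized by the moduli of the components of $C$, by smoothing
parameters $\eta_\gamma$ for the nodes $\gamma$ of $C$, and by smoothing
parameters $\theta_e$ for the nodes of $C'$, subject to
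\begin{equation}\label{eq:adm}
\theta_e^{d_e}=\eta_{F(e)}.
\end{equation}
When the components are held fixed, smoothing means plumbing: the two
branch coordinates are glued by $zz'=\eta_\gamma$, respectively
$zz'=\theta_e$.

The stable limit of $X(w(t))$ is obtained from $C'$ by forgetting the
points outside $P$ and contracting the unstable components. For a node
$\gamma$ of this limit, the nodes of $C'$ which partition $P$ as $\gamma$
does form a chain, the \emph{chain of $\gamma$}. The components between
consecutive nodes of a chain are called \emph{intermediate}. The
smoothing parameter $\xi_\gamma$ of $\gamma$ is asymptotic to a nonzero
constant times the product of the $\theta_e$ over its chain. In
particular, if the orders of the $\eta_\gamma$ form the weighted
multicurve $\ell$, then the orders of the $\xi_\gamma$ form $f^*\ell$.

\section{Fixed points at infinity}\label{sec:infinity}

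We say that $X$ and $Y$ are \emph{asymptotic} along an arc $w$ if
\[
\lambda(X(w(t)))/\lambda(Y(w(t)))\longrightarrow 1\qquad (t\to0)
\]
for every cross-ratio $\lambda$ of four marked points.

\begin{theorem}\label{thm:infinity} Suppose that $X$ and $Y$ are
asymptotic along an arc $w$. Then either $w(t)$ converges to a fixed point
in $\cW$, or the pure Hurwitz class of $f$ contains a flexible Latt\`es
map. In both cases $f$ has a realized pure twist.
\end{theorem}

We need two facts about conformal radii. A \emph{disk at $p$} is a domain
$D\ni p$ with a Riemann map $z$ onto the unit disk such that $z(p)=0$. Its
conformal radius in a local coordinate $\zeta$ is
$r(D)=|d\zeta/dz|(p)$.
\begin{enumerate}
\item[(R1)] Let $D_0$ and $D_\infty$ be disjoint disks at $0$ and
$\infty$, measured in the coordinates $\zeta$ and $1/\zeta$. Then
$r(D_0)r(D_\infty)\le1$. Equality holds only if they are the two sides of
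a circle $|\zeta|=\text{const}$. This is Lavrentiev's classical
inequality.
\item[(R2)] Let $S$ be a set of at least three points of a sphere. Give
weights $u_p>0$ to the points of a nonempty subset of $S$. Among systems of
disjoint disks $D_p$ at these points with $D_p\cap S=\{p\}$, exactly one
maximizes $\sum u_p\log r(D_p)$, and its union is dense. This is Strebel's
theorem \cite[\S23]{St}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:infinity}] Cross-ratios separate
stable curves, so $X(w(t))$ and $Y(w(t))$ have the same limit $C$. If $C$
is smooth, then $w(t)$ converges because $Y$ is finite, and the limit is a
fixed point. So assume that the set $\Gamma$ of nodes of $C$ is nonempty.
Let $F\colon C'\to C$ be the limit cover. We identify each component of
$C$ with the component of $C'$ which survives to it under contraction.
Thus $F$ maps components of $C$ to components of $C$.
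\medskip

\noindent\textbf{The Thurston matrix.} Define $\xi_\gamma$ and
$\eta_\gamma$ using the same coordinates on $C$. Near $C$, a suitable
cross-ratio is a unit times the smoothing parameter of $\gamma$. Hence
\begin{equation}\label{eq:ratio}
\xi_\gamma/\eta_\gamma\longrightarrow1.
\end{equation}
Let $\ell_\gamma=\ord\eta_\gamma>0$. Let $A_{\gamma\gamma'}$ be the sum of
$1/d_e$ over the nodes $e$ in the chain of $\gamma$ with $F(e)=\gamma'$.
Then $A\ell=\ell$ by \eqref{eq:ratio}. So the numbers
$A_{\gamma\gamma'}\ell_{\gamma'}/\ell_\gamma$ are the transition
probabilities of a Markov chain on $\Gamma$. Let $\Gamma_0\neq\emptyset$
be its set of recurrent states. Dividing a suitable stationary
distribution by $\ell$, we obtain a row vector $u\ge0$ with support
$\Gamma_0$ and $uA=u$. Since no transition leaves $\Gamma_0$, the map $F$
sends the chain of each $\gamma\in\Gamma_0$ into $\Gamma_0$.
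\medskip

\noindent\textbf{Extremal disks.} Give both branches of each
$\gamma\in\Gamma_0$ the weight $u_\gamma$. On each component of $C$
containing such a branch, apply (R2) with $S$ the set of special points.
We obtain disks $D_p$, and we take their Riemann maps as our coordinates
at these branches.

Let $q$ be a branch of a node in the chain of some $\gamma\in\Gamma_0$.
Let $D'_q$ be the component of $F^{-1}(D_{F(q)})$ at $q$, in the sphere
containing $q$. It is a disk which contains no other special point. The
disks $D'_q$ in any one sphere are disjoint, and their Riemann maps are
the lifted coordinates. Composing the gluing maps along the chain gives
\begin{equation}\label{eq:defect}
\log|\xi_\gamma|=\sum_{\gamma'}A_{\gamma\gamma'}\log|\eta_{\gamma'}|
-\alpha_\gamma-\beta_\gamma+o(1),\qquad\gamma\in\Gamma_0.
\end{equation}
Here $\alpha_\gamma$ is the sum of $-\log\bigl(r(D'_0)r(D'_\infty)\bigr)$
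over the intermediate components, the two chain nodes on each being placed
at $0$ and $\infty$. The term $\beta_\gamma$ is the sum of
$\log\bigl(r(D_p)/r(D'_p)\bigr)$ over the two branches $p$ of $\gamma$.

Multiply \eqref{eq:defect} by $u_\gamma$ and sum. By \eqref{eq:ratio} and
$uA=u$ we get $\sum u_\gamma(\alpha_\gamma+\beta_\gamma)=0$. Each
intermediate component contributes a nonnegative amount to this sum by
(R1). Each component of $C$ does so by (R2), since the $D'_p$ compete with
the $D_p$. So all the contributions vanish. Therefore $D'_p=D_p$ for every
$p$, and the two disks on each of these intermediate components are
complementary round disks.

In particular the lifted disks are dense in every sphere which contains
one of them. This leaves no room for another component of
$F^{-1}(\bigcup D_p)$, so we have the following.
\begin{enumerate}
\item[($*$)] Suppose that a component of $C'$ meets the chain of a node of
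$\Gamma_0$. Then each of its points which maps into $\Gamma_0$ belongs to
the chain of a node of $\Gamma_0$.
\end{enumerate}
\medskip

\noindent\textbf{Every node is recurrent.} Suppose that
$\Gamma_0\ne\Gamma$. Since $C$ is connected, some component contains both
a branch of a node of $\Gamma_0$ and a branch $q$ of a node outside
$\Gamma_0$. By ($*$), the image component and the branch $F(q)$ have the
same property. After iterating we may assume that $q$ is periodic.

If all local degrees along its cycle equal 1, then the corresponding nodes
satisfy $A_{\gamma_i\gamma_{i+1}}\ge1$. From $A\ell=\ell$ we get
$\ell_{\gamma_i}\ge\ell_{\gamma_{i+1}}$ around the cycle, so these lengths
are equal. Each transition $\gamma_i\to\gamma_{i+1}$ then has probability
1. This makes the $\gamma_i$ recurrent, a contradiction.

Otherwise $q$ is superattracting. By density, some point of $\bigcup D_p$
is attracted to its cycle. But $F$ maps $D_p=D'_p$ to $D_{F(p)}$ by a power
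map followed by a rotation. So the orbit of this point stays in a compact
subset of $\bigcup D_p$, which misses $q$. This is again a contradiction.
Hence $\Gamma_0=\Gamma$.
\medskip

\noindent\textbf{Plumbing.} Now ($*$) and the connectedness of $C'$ show
that every node of $C'$ belongs to a chain. On the components of $C$ the
lifted coordinates agree with the original ones up to rotation. On an
intermediate component the product of the two lifted coordinates is
constant. So plumbing $C'$ with parameters $\theta_e$ gives exactly the
same $P$-marked sphere as plumbing $C$ with parameters
$c_\gamma\prod\theta_e$, for certain constants $c_\gamma$. Thus every small
nonzero solution of \eqref{eq:adm} and
\begin{equation}\label{eq:binom}
c_\gamma\prod_{e\text{ in the chain of }\gamma}\theta_e=\eta_\gamma
\qquad(\gamma\in\Gamma)
\end{equation}
gives a cover with $X=Y$.

The parameters of $w(t)$ satisfy \eqref{eq:adm}. By \eqref{eq:ratio} they
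satisfy \eqref{eq:binom} to leading order. Both systems are binomial, so
the leading monomials of the parameters satisfy them exactly. The resulting
arc of covers lies in the connected Hurwitz space $\cW$. Indeed, we can
deform $w$ to it through smooth covers by shrinking the variation of the
moduli and the higher order terms of the $\eta_\gamma$, with the
$\theta_e$ following by \eqref{eq:adm}. So $\cW$ contains a nonconstant arc
of fixed points. By \S\ref{sec:hurwitz}, the class contains a flexible
Latt\`es map.
\end{proof}

\section{Counting rational maps}\label{sec:count}

Normalize $X=(x_i)$ and $Y=(y_i)$ so that the points labelled $\infty,0,1$
lie at $\infty,0,1$. The differences $x_i-x_j$ and $y_i-y_j$ are units on
$\cW$. We call a smooth projective compactification $\overline\cW$ with
normal crossing boundary \emph{fine} if the ratio of any two of these units
extends to a morphism to $\IP^1$. Fine compactifications exist by
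resolution of indeterminacy. By \S\ref{sec:hurwitz}, for each boundary
divisor $E$ we have
\[
\ord_E(y_i-y_j)=\nu_{ij}(\ell_E),\qquad
\ord_E(x_i-x_j)=\nu_{ij}(f^*\ell_E).
\]

\subsection*{Proof of Theorem~\ref{thm:count}} Near a point of
$\overline\cW$ our units are totally ordered by divisibility. Let $g_{ij}$
be one of $x_i-x_j$ and $y_i-y_j$ which divides the other. For $j\ge1$
choose $j'<j$ such that $g_{j'j}$ is divisible by every $g_{ij}$ with
$i<j$. Then $D_j$ is locally the divisor of $1/g_{j'j}$.

Take symbols $e_0,\dots,e_{n-2}$. In their span over the function field,
let $\mathcal{E}$ be the $\cO$-module generated locally by the elements
$(e_i-e_j)/g_{ij}$. We claim that the elements $(e_j-e_{j'})/g_{j'j}$ form
a local basis. For $i<j$ with $i\neq j'$, the function $g_{ij}$ divides
$g_{j'j}$. Subtracting differences shows that it divides $g_{ij'}$ too.
The claim now follows by induction on $j$ from
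\[
\frac{e_j-e_i}{g_{ij}}=\frac{g_{j'j}}{g_{ij}}\cdot
\frac{e_j-e_{j'}}{g_{j'j}}+\frac{g_{ij'}}{g_{ij}}\cdot
\frac{e_{j'}-e_i}{g_{ij'}}.
\]
The first basis element is $\pm(e_1-e_0)$. So the dual $\mathcal V$ of
$\mathcal{E}/\cO(e_1-e_0)$ is a vector bundle of rank $n-3$. It has a
filtration with quotients $\cO(D_2),\dots,\cO(D_{n-2})$, so its top Chern
class is $D_2\cdots D_{n-2}$.

The substitution $e_i\mapsto x_i-y_i$ sends $\mathcal E$ into $\cO$ and
kills $e_1-e_0$. It is therefore a section of $\mathcal V$. Its zeros in
$\cW$ are the fixed points, and they are simple. Suppose that it vanished
at a boundary point. Along an arc in $\cW$ tending to that point, we would
have $(x_i-x_j)/(y_i-y_j)\to1$ for all $i\ne j$. Then $X$ and $Y$ would be
asymptotic, contrary to Theorem~\ref{thm:infinity}. So the top Chern number
is $N(f)$. \qed

\subsection*{Evaluating the formula} The normalization in $\cW$ of the
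Deligne--Mumford compactification of $\cM$ is toroidal. Its strata are
indexed by the finitely many $G_f$-orbits of multicurves. Subdividing the
corresponding cones of weights gives a fine compactification. There, any
boundary divisor can be made to meet a given stratum properly by adding a
rational combination of the principal divisors of the $y_i-y_j$. The
intersection is then a combination of smaller strata. Repeating this
computes $N(f)$ from the cones, their lattices of liftable multitwists, and
the map $f^*$.

\subsection*{A class number formula} Let $n=4$. Put $\varepsilon(\gamma)=1$
if $\delta(\gamma)>0$ and the essential, nonperipheral preimages of $\gamma$
partition $P$ as $\gamma$ does. Put $\varepsilon(\gamma)=0$ otherwise.
Consider a cusp where $Y$ has local degree $k$. If $\delta>0$, then $X$
takes one of the values $0,1,\infty$ there, with multiplicity $k\delta$. It
takes the same value as $Y$ exactly when $\varepsilon=1$. If $\delta=0$,
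then $X$ takes none of these values. Summing over the cusps gives $\sum
k=3\deg Y$ and
\begin{equation}\label{eq:mean}
\langle\delta\rangle=\deg X/\deg Y.
\end{equation}
The divisor $D_2$ is the sum of the polar divisors of $X$ and $Y$, less
$\min(k,k\delta)$ at each cusp with $\varepsilon=1$. So in the absence of
flexible Latt\`es maps,
\begin{equation}\label{eq:four}
N(f)=\deg Y\cdot\bigl(1+\langle\delta\rangle
-3\langle\varepsilon\min(1,\delta)\rangle\bigr).
\end{equation}

The permutations of $P$ act on $\cM$ through the group $S_3$ which permutes
the three cusps. Choose twists $f_1,\dots,f_6$ accordingly. A curve with
$\delta>0$ has $\varepsilon=1$ for exactly two of them. So if the impure
class contains no flexible Latt\`es map, then
\begin{equation}\label{eq:kronecker}
N(f_1)+\dots+N(f_6)=6\deg Y\cdot\langle\max(1,\delta)\rangle>0.
\end{equation}
This settles Theorem~\ref{thm:six} for $n=4$. For the rabbit, $\deg Y=2$
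and the left side is $0+2+2+2+3+3$. For a Euclidean NET map of odd prime
degree $p$, equation \eqref{eq:kronecker} is six times Kronecker's relation
$\sum_tH(4p-t^2)=2p$ for Hurwitz class numbers.

\section{Five and six marked points}\label{sec:six}

Let $n$ be 5 or 6, and let $\cU=\cM/S_n$ be the affine variety of unlabelled
configurations. We write $[x]$ for the image of $x\in\cM$. A configuration
is the zero set of a binary form of degree $n$ with nonzero discriminant
$\Delta$.

\subsection*{A contraction of $\cU$} The invariants of a quintic with degree
divisible by 4 form the polynomial ring $\C[I_4,I_{12},\Delta]$, with
$\deg\Delta=8$; this is classical. The invariants of a sextic with even
degree form the polynomial ring $\C[J_2,J_4,J_6,\Delta]$, with
$\deg\Delta=10$ \cite{Ig}. In both cases the coordinate ring of $\cU$ is
spanned by the functions $Q/\Delta^k$ of degree zero, where $Q$ is a
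monomial in the generators other than $\Delta$.

Let $s\in\C^*$ act on $\cU$ by dividing $\Delta$ by $s$ and leaving the other
generators alone. This multiplies $Q/\Delta^k$ by $s^k$, and $k>0$ unless $Q$
is constant. So the action extends to a morphism
\[ \C\times\cU\to\cU,\qquad (s,u)\mapsto s\cdot u, \]
for which $0\cdot\cU$ is a single point $o$.

An arc in $\cU$ has a \emph{metric tree}. This is the dual tree of its stable
limit, with $n$ unlabelled legs, the length of an edge being the order of its
smoothing parameter.

\begin{lemma}\label{lem:tree} For an arc $u$ in $\cU$ and a constant
$c\in\C^*$, the arcs $u$ and $c\cdot u$ have the same metric tree.
\end{lemma}

\begin{proof} Let $n=6$. The metric tree is determined by the stable
reduction type of the associated genus two curve and the thicknesses of its
nodes. By Liu \cite[Th\'eor\`eme 1, Proposition 2]{Liu} (see also \cite{He}),
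these data are determined by the valuations of $\Delta$, $J_2$, $J_4$, $J_6$
and three further invariants $J_8$, $I_4$, $I_{12}$. The last three are
polynomials in $J_2$, $J_4$, $J_6$ alone. So none of these valuations changes
when $\Delta$ is divided by $c$.

Let $n=5$. The action extends to the projective moduli space
$\overline\cU=\operatorname{Proj}\C[I_4,I_{12},\Delta]$ of quintics without a
triple root. It fixes the boundary $\Delta=0$ pointwise. We may therefore
assume that $u$ and $c\cdot u$ tend to the same boundary point. The tree has
edge lengths $\ell_1\ge\ell_2\ge0$. When the invariants are scaled to have a
finite nonzero limit, $\ord\Delta=2\ell_1+2\ell_2$. So it remains to treat
$\ell_2$, which vanishes unless the limit is the quintic $q=x^2y^2(x+y)$.

We have $I_4(q)\ne0$. So $d=\Delta/I_4^2$ and
$e=I_{12}/I_4^3-(I_{12}/I_4^3)(q)$ are local coordinates at $q$. Near $q$ the
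roots can be normalized as $\pm v_1,\pm1/v_2,1$, uniquely up to the signs and
the order of $v_1,v_2$. So $e'=v_1^2+v_2^2$ and $d'=v_1^2v_2^2$ are also local
coordinates, and $d/d'$ is a unit. It follows that $e$ is a unit times $e'$
modulo $d'$. Hence
\[
2\ell_2=\min(\ord e',\tfrac12\ord d')=\min(\ord e,\tfrac12\ord d).
\]
The action fixes $e$ and multiplies $d$ by a constant, so it preserves
$\ell_2$.
\end{proof}

\begin{lemma}\label{lem:close} Let $x$ and $y$ be arcs in $\cM$ with
$[y(t)]=s(t)\cdot[x(t)]$, where $s(t)\to1$. Then, after relabelling $x$, we
have $\lambda(x(t))/\lambda(y(t))\to1$ for every cross-ratio $\lambda$.
\end{lemma}

\begin{proof} Let $\lambda_1,\dots,\lambda_m$ be the values at $x(t)$ of all
the cross-ratios, and put $u=[x(t)]$. Their elementary symmetric functions
$E_k$ are regular on $\cU$, so we can write $E_k(s\cdot u)=\sum_j
s^jE_{kj}(u)$, a finite sum. Let $\omega_k$ be the least order of a product of
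$k$ of the $\lambda_i$ with distinct indices. It depends only on the metric
tree. By Lemma~\ref{lem:tree}, $\ord E_k(c\cdot u)\ge\omega_k$ for every
$c\in\C^*$. Hence $\ord E_{kj}(u)\ge\omega_k$ for every $j$.

Let $R_s(T)$ be the monic polynomial whose roots are the cross-ratios of
$s\cdot u$. The last estimate gives a constant $K$ such that
\[ |R_s(T)-R_1(T)|\le K|s-1|\prod_i(|T|+|\lambda_i|) \]
for all $T$, all small $t$ and all $s$ near 1. So a root $T$ of $R_s$ satisfies
\[ \prod_i\frac{|T-\lambda_i|}{|T|+|\lambda_i|}\le K|s-1|, \]
and therefore $T/\lambda_i=1+O(|s-1|^{1/m})$ for some $i$.

Now fix a small $t$, move $s$ along the segment from 1 to $s(t)$, and lift the
path $s\cdot u$ to a path in $\cM$ starting at $x(t)$. Each cross-ratio stays
in a union of $m$ disks of radius $O(|s(t)-1|^{1/m})$ for the metric
$|dT/T|$. By connectedness it changes by a factor $1+o(1)$. The path ends at a
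relabelling of $y(t)$. One relabelling occurs for a sequence $t\to0$. This
suffices, because the ratios in question are meromorphic in $t$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:six}} The case $n=4$ was settled in
\S\ref{sec:count}. For $n=5,6$ consider the variety
\[ V=\{(w,s)\in\cW\times\C:\ [Y(w)]=s\cdot[X(w)]\}. \]
Its fiber over $s=0$ is given by $[Y(w)]=o$, so that fiber is finite and
nonempty. Locally on $\cW$ we can scale the two binary forms so that
$\Delta=1$. The other $n-3$ generators are then holomorphic functions of $w$,
and the action multiplies them by positive powers of a root of $s$. So near a
point with $s=0$, the variety $V$ contains the image of a set through that point
which is defined by $n-3$ equations in $n-2$ variables. Hence $V$ contains an
irreducible algebraic curve on which $s$ is not constant.

On the smooth completion of this curve, $s$ takes the value 1. A local parameter
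at such a point gives an arc $w$ in $\cW$ with $[Y(w(t))]=s(t)\cdot[X(w(t))]$
and $s(t)\to1$. By Lemma~\ref{lem:close}, the maps $X$ and $Y$ of some twist
$f\circ h$ are asymptotic along $w$. By Theorem~\ref{thm:infinity}, $f\circ h$
has a realized pure twist. \qed

\section{Four marked points}\label{sec:four}

The step from statement 1 to statement 2 of Theorem~\ref{thm:four} rests on a
known rigidity property of the Legendre family. It is a theorem of Earle, used
for the Painlev\'e VI equation in \cite{EGH}. In algebraic form it is a case of
Shioda's theorem \cite{Sh} that elliptic modular surfaces have only torsion
sections. We include the short analytic argument.

\subsection*{Proof of Theorem~\ref{thm:four}} Identify Teichm\"uller space with
$\IH$, so that $\tau$ is the pillowcase $(\C/(\Z+\tau\Z))/\pm$ with corners at
$0,1,\infty,Y(\tau)$.

Assume statement 1. Then the five points $0,1,\infty,X(\tau),Y(\tau)$ are always
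distinct, so they form a holomorphic motion over $\IH$. Fix a base point
$\tau_0$. By S\l odkowski's theorem \cite{Sl}, the motion extends to a
holomorphic motion $\phi_\tau$ of the sphere. By the Schwarz lemma, $\phi_\tau$
has dilatation at most $e^{\rho(\tau_0,\tau)}$, where $\rho$ is the hyperbolic
distance of curvature $-1$. Relative to the corners, $\phi_\tau$ is isotopic to
the affine map between the two pillowcases. That map has exactly this dilatation,
and it is uniquely extremal by Teichm\"uller's theorem. So $\phi_\tau$ is affine.
Hence $X(\tau)$ is the image of $\alpha+\beta\tau$ for real constants $\alpha$
and $\beta$. Since $X$ is invariant under a subgroup of finite index in the
modular group, $(\alpha,\beta)$ has a finite $\mathrm{SL}(2,\Z)$-orbit in
$\R^2/\Z^2$. So it is a torsion point. It is not a corner, and statement 2
follows.

Assume statement 2, and let $z$ be the torsion point, viewed on the square
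pillowcase. Choose $k\ge2$ such that $kz$ is a corner, and let $L$ be
multiplication by $k$. The sphere $\sigma_f(\tau)$ is the pillowcase $\tau$ marked
at three corners and at $z$. Its marking varies continuously with $\tau$. So the
marking is given by a fixed homeomorphism $h$ of the square pillowcase, which
fixes three corners and sends the fourth to $z$. As $L$ is holomorphic for every
$\tau$, we get $\sigma_f=\sigma_{L\circ h}$. This is statement 3.

Assume statement 3, with $g=L\circ h$. The point $z$ to which $h$ moves the fourth
corner is not a corner, so $X\ne Y$ everywhere. This is statement 1. The preimage
of a curve $\gamma$ under $L$ consists of $k$ parallel curves. Each has degree $k$
and partitions the corners as $\gamma$ does. After pulling back by $h$, such a
curve is essential and nonperipheral exactly when it leaves $z$ on the side of the
fourth corner. So $\delta\le1$, and $\varepsilon=1$ whenever $\delta>0$. These
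properties pass from $g$ to $f$, because by \S\ref{sec:count} they are read from
the behavior of $X$ at the cusps. Now \eqref{eq:four} reads
\[ N(f)=\deg Y\cdot(1-2\langle\delta\rangle). \]
Since $N(f)=0$, statement 4 follows.

Finally assume statement 4. The class contains no flexible Latt\`es map, since
otherwise all multipliers would equal 1. So the last displayed equation holds, and
it gives $N(f)=0$. \qed

\subsection*{Proof of Corollary~\ref{cor:four}} The first assertion is immediate
from statement 4. For the second, let $\mu=\deg X/\deg Y$ for the map $f$. If
$\mu=0$, then $\sigma_{f\circ f}$ is constant and has a fixed point. Otherwise the
correspondence of $f\circ f$ is covered by a component of
$\{(w,w'):X(w)=Y(w')\}$, with the two maps $X(w')$ and $Y(w)$. The degrees $k$ and
$k'$ of its two projections to $\cW$ satisfy $k\deg X=k'\deg Y$. By
\eqref{eq:mean}, the mean multiplier of $f\circ f$ is $k'\deg X/(k\deg Y)=\mu^2$.
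Since $\mu$ is rational, this is not $1/2$. \qed

\section{Completely obstructed NET maps}\label{sec:net}

We keep the coordinates of Theorem~\ref{thm:net} and put $r=a/b$.

\subsection*{Multipliers} A slope is given by a linear form
$\chi(z_1,z_2)=pz_1+qz_2$ with $p$ and $q$ coprime integers. For
$u\in\Q^2/2\Z^2$ let $x_u\in[0,1]$ be the distance from $\chi(u)$ to $2\Z$. We
call it the \emph{height} of $u$. Let $\gap(\chi)$ be the difference of the two
middle heights of the Hurwitz structure set.

Put $g=\gcd(p,r)$, so that $\chi(\Lambda_2)=\frac ga\Z$. The preimage of the curve
with slope $\chi$ consists of $a/g$ level curves of the height. They are equally
spaced, and each has degree $bg$. Therefore
\[ \delta(\chi)=\gap(\chi)\cdot r/g^2. \]
When the gap is positive, the essential, nonperipheral preimages separate the two
lower points from the two upper points.

For a corner $T\ne0$, let $[T]$ be the \emph{parity class} of the forms with
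$\chi(T)\equiv0\bmod2$. The partition of the corners of the target is determined by
$(p/g,qr/g)\bmod 2$. This divides the forms into three \emph{target classes}. If $r$
is odd, they are the parity classes. If $r$ is even, all forms with $p$ odd lie in
one target class; these forms make up $[(0,1)]$ and $[(1,1)]$.

By Theorem~\ref{thm:four}, the impure class contains a completely obstructed pure
class if and only if the following hold.
\begin{enumerate}
\item[(A)] $\langle\delta\rangle=1/2$.
\item[(B)] All forms with positive gap in a given target class partition the
structure set in the same way.
\item[(C)] $\delta\le1$.
\end{enumerate}
Indeed, under (A) the function $X$ is nonconstant, so all three partitions occur.
Then (B) matches the three partitions in the target bijectively with those in the
source, and a suitable labelling makes this matching the identity.

\subsection*{Averages} Let $\EE$ denote the average over primitive forms $\chi$
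modulo a sufficiently divisible integer. We first note that
$\langle\delta\rangle=\EE\gap$. For $r=1$ this follows from $\delta=\gap$. In
general, enlarge $\Lambda_2$ to $\frac1a\Z^2$. On a common finite cover of the two
Hurwitz spaces this keeps $X$, and it replaces $Y$ by another unramified covering of
$\cM$. The two coverings have equal degree by Euler characteristic, so
\eqref{eq:mean} gives the claim.

Let $B$ be the function of period 2 with $B(x)=x^2/4-x/2+1/6$ on $[0,2]$. If $u$ has
order $k$, the sum of $B(\chi(u))$ over all $\chi\in(\Z/k\Z)^2$ is $1/6$. M\"obius
inversion then gives $\EE B(\chi(u))=0$ for $u\ne0$. For $x,y\in[0,1]$ we have
\[ |x-y|=\tfrac13+B(2x)+B(2y)-2B(x+y)-2B(x-y). \]
Put $\kappa_u=1$ if $u$ is a corner and $\kappa_u=1/2$ otherwise. It follows that
\begin{equation}\label{eq:star}
\EE|x_u-x_v|=(\kappa_u+\kappa_v)/3\qquad(u\ne\pm v).
\end{equation}

For $u$ in the structure set, let $l_u$ be the distance from $x_u$ to the interval
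spanned by the other three heights. The sum of
$\frac12(|x_u-x_v|+|x_u-x_w|-|x_v-x_w|)$ over the three pairs $v,w$ of other points
is $3l_u+\gap$. Hence $3\EE l_u+\EE\gap=\kappa_u$. If all four points are corners,
the gap is always 1. So (A) is equivalent to the following.
\begin{enumerate}
\item[(A$'$)] The structure set contains a noncorner, and none of its noncorners is
ever strictly the highest or strictly the lowest of the four points.
\end{enumerate}

\begin{lemma}\label{lem:net} Let $u$ and $v$ be noncorners with $u\ne\pm v$.
\begin{enumerate}
\item The height $x_u$ has mean $1/2$ on each parity class. If $x_u-1/2$ does not
change sign on some parity class, then $u$ has order 4.
\item If $x_u=x_v$ on $[T]$, then either $v=\pm u+T$, or $2u$ and $2v$ are the two
nonzero corners other than $T$. In either case, $u$ has order 4 if and only if $v$
does.
\item If $x_u=x_v$ whenever $p$ is odd, then $2u=2v=(1,0)$.
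\item For every $\chi$, the six pairs of points of order 4 have heights
$0,1,\frac12,\frac12,\frac12,\frac12$. On $[T]$ the heights 0 and 1 belong to the two
pairs with double $T$.
\end{enumerate}
\end{lemma}

\begin{proof} Apply \eqref{eq:star} to $u$ and $0$, and then to $u$ and $T$. If $m$
is the mean of $x_u$ on $[T]$ and $m',m''$ are the other two means, we get
$m+m'+m''=3/2=m+(1-m')+(1-m'')$. So $m=1/2$. If there is no change of sign, then
$x_u=1/2$ and $x_{2u}=1$ throughout the class, so $2u$ must be a corner. This proves
statement 1.

In statement 2, every form in $[T]$ kills $u+v$ or $u-v$. The forms killing a point of
order $k$ make up one point of $\IP^1(\Z/k\Z)$. So the proportion of $[T]$ killing a
nonzero point is 1 if that point is $T$, is $1/2$ if its double is $T$, and is at most
$1/4$ otherwise. Thus either $u\pm v=T$ for some sign, or $2(u+v)=2(u-v)=T$. In the
second case $2u$ and $2v$ are nonzero corners with sum $T$.

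For statement 3, apply statement 2 to $T=(0,1)$ and $T=(1,1)$. The second alternative
for either corner is incompatible with both alternatives for the other. So $v=\pm
u+(0,1)=\mp u+(1,1)$, which gives $2u=2v=(1,0)$. Statement 4 is a direct check.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:net}} Assume (A$'$), (B) and (C). We argue by
the number of corners in the structure set, translating by corners when convenient.
Numbered statements refer to Lemma~\ref{lem:net}.
\medskip

\noindent\textbf{No corner.} By (A$'$) the highest and lowest heights are both
repeated. So on each target class the heights agree within both pairs of the partition
given by (B). The four points cannot all have order 4, because then the gap would
vanish by statement 4. So $r$ is odd by statement 3. Any two of the points are paired on
some parity class, so by statement 2 none has order 4. Statement 2 now shows that the
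set is $\{u+T: T\text{ a corner}\}$, with $z=2u$ not a corner. Here
$\gap=|1-2x_u|=1-x_z$.
\medskip

\noindent\textbf{One corner.} Let the set be $\{0,u,v,w\}$. On the target class with
partition $\{0,u\},\{v,w\}$, condition (A$'$) gives $x_u\le x_v=x_w$. Suppose that $r$
is even, and let this be the class containing the forms with $p$ odd. By statements 3
and 4 we have $\{x_v,x_w\}=\{0,1\}$ on $[(1,0)]$. Then (A$'$) forces $x_u=1$ there,
contrary to statement 1.

So $r$ is odd, and statement 2 applies to each pair among $u,v,w$. If one of them has
order 4, then all do. In that case choose $\chi$ with $x_u=1$. By statement 4, $u$ is
strictly highest, contrary to (A$'$). So none has order 4. Then $u=\pm v+T'$ for a
nonzero corner $T'$, and the inequality $x_u\le x_v$ holds on a parity class other than
$[T']$. There $x_u=1-x_v$, so $x_u\le1/2$, contrary to statement 1. This case does not
occur.
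\medskip

\noindent\textbf{Two corners.} Let the set be $\{0,T,u,v\}$. On $[T]$ both corners have
height 0, so $x_u=x_v$ by (A$'$). Suppose that the second alternative of statement 2
holds. We may assume that $2u\ne(1,0)$, so that $[2u]$ lies in one target class. On
$[2u]$ the points $0,v,T$ have heights $0,\frac12,1$, while $x_u$ takes both values 0
and 1. This contradicts (B).

So we may take $v=u+T$. Outside $[T]$ the heights are $0,1,x_u,1-x_u$, and the partition
is decided by the sign of $x_u-1/2$. Some parity class other than $[T]$ lies in one
target class, so $u$ has order 4 by (B) and statement 1. Also $2u\ne T$, since $v\ne-u$.
The sign does change on $[2u]$, so $[2u]$ does not lie in one target class. Hence $r$ is
even and $2u=(1,0)$. On $[T]$ the gap is $1/2$, and $[T]$ contains a form with $p=1$. So
(C) gives $r=2$. The shear $(z_1,z_2)\mapsto(z_1+z_2,z_2)$ preserves both lattices, and it
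lets us assume $T=(0,1)$. This is case 3 of the theorem.

Conversely, consider case 3. If $p$ is odd, then $\delta$ is 1 or 0 according as $q$ is
even or odd, and only one partition occurs. If $p$ is even, then $\delta=1/2$, and both
the partition and the target class are decided by $p\bmod4$. So (B) and (C) hold, and
$\EE\gap=\frac13(\frac12+0+1)=\frac12$.
\medskip

\noindent\textbf{Three corners.} Let 0 be the missing corner, and let $z$ be the
noncorner. On $[T]$ the two lower points are $T$ and $z$, and $\gap=1-x_z$. By statement
1 this is not identically zero on any parity class. So the three parity classes give three
different partitions, and (B) holds if and only if $r$ is odd.
\medskip

\noindent\textbf{The remaining condition.} In the cases of no corner and of three
corners, we have found that $r$ is odd and $\gap=1-x_z$ for a point $z$ of order
$k\ge3$. Conversely, for such sets (A) holds by statement 1, and (B) holds because the
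partition depends only on the parity class. It remains to impose (C). For $r=1$ it is
automatic, and we obtain cases 1 and 2.

Let $r\ge3$. We can choose $\chi$ with $p$ prime to $r$ and with $\chi(z)$ of order $k$,
since at each prime this excludes at most two points of the projective line. Multiplying
$\chi$ by a unit modulo $kr$, we arrange that $x_z=2/k$. Then (C) gives $r(1-2/k)\le1$, so
$r=k=3$. Moreover (C) requires $3\mid p$ for every form which kills $z$. This means that
$z=\pm(\frac23,0)$, which gives cases 4 and 5. In those cases every multiplier is 1 or
$1/3$, so (C) holds. The list is complete. \qed

\end{document}
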